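\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\op}{\operatorname}

\title{Free products, Cartan matrices, and skeleta which force chaotic Reeb dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen C\^ot\'e's criteria for detecting chaotic Reeb dynamics from the skeleton of a Weinstein manifold. If the skeleton contains a punctured closed manifold, outside an explicit class of exceptions, then the wrapped Floer cohomology of the dual disk is zero, is a deformation of loop space homology, or contains a free algebra. For skeleta whose singularities are transverse double points, we determine exactly when the multiplicative growth is exponential. In particular, a torus with double points is never the skeleton of an affine variety, which answers a question of C\^ot\'e.
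\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some questions}
Following C\^ot\'e \cite{C}, call a Liouville manifold $X$ \emph{big} if the wrapped Floer cohomology of some Lagrangian disk has a finitely generated subalgebra of exponential growth. Then all Reeb flows on $\partial_\infty X$ have positive topological entropy, and $X$ cannot be an affine variety (see Theorem \ref{thm:consequences}). One would like to read this property off the skeleton.

Throughout, $\dim X=2n\geq 4$. If $L$ is a closed connected $n$-manifold, then $L^\circ$ denotes the complement of an open ball in $L$. We consider three questions.
\begin{enumerate}
\item\label{q1} Suppose that $L^\circ$ embeds in the smooth part of the skeleton of $X$, and that nothing is known about the rest of the skeleton. When is $X$ big?
\item\label{q2} Suppose that the skeleton is an immersed Lagrangian with transverse double points. Exactly when is $X$ big?
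\item\label{q3} Can a $2$-torus with at least one double point be the skeleton of an affine variety?
\end{enumerate}

\subsection{What is known?}
For cotangent bundles, exponential growth of loop space homology forces positive entropy (Macarini--Schlenk \cite{MS}) and obstructs affine structures (McLean \cite{Mc1,Mc2}).

On \eqref{q1}, the closest result is \cite[Prop.\ 4.1]{C}. It has two hypotheses: the given piece of the skeleton extends to an exact Lagrangian $K$, and the image of its loop space homology in $H_*(\Omega K;\Q)$ already grows exponentially. A flexible example \cite[Rmk.\ 4.2]{C} shows that the first hypothesis cannot simply be deleted.

On \eqref{q2}, Alves and Meiwes \cite{AM} treated plumbings along trees in which one component has a fundamental group of exponential growth. C\^ot\'e \cite[Props.\ 4.6 and 4.8]{C} treated plumbings in which one component is negatively curved or suitably rationally hyperbolic, and immersed surfaces of genus at least two. In these results a single component is responsible for the growth. Presentations of the wrapped Fukaya categories of plumbings are due to Etg\"u--Lekili \cite{EtL}, Ekholm--Lekili \cite{EkL} and, in general, Karabas--Lee \cite{KL}. If all components are spheres of dimension at least three, they reduce \eqref{q2} to known facts on preprojective algebras \cite{BBK,EE}.

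Question \eqref{q3} is posed in \cite[Rmk.\ 4.9]{C}.

\subsection{The results of this note}
One number governs the answers. Let $\widetilde L$ be the universal cover of $L$, and define the \emph{weight} of $L$ by
\[
\mu(L)=\begin{cases}
|\pi_1L| & \text{if $\pi_1L$ is finite and $\widetilde L$ is a rational homology sphere,}\\
2|\pi_1L| & \text{if $\pi_1L$ is finite and $H^*(\widetilde L;\Q)\cong\Q[x]/(x^{m+1})$ with $m\geq2$,}\\
\infty & \text{otherwise.}
\end{cases}
\]
Thus $\mu(S^n)=1$ and $\mu(\mathbb{RP}^n)=\mu(\mathbb{CP}^2)=2$, while tori and products of spheres have infinite weight.

\begin{theorem}\label{thm:A}
Let $X$ be a Weinstein manifold. Suppose that $L^\circ$ embeds in the Lagrangian stratum of its skeleton, where $\mu(L)\geq5$. Let $F$ be the Lagrangian disk dual to a point of $L^\circ$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $HW(F,F)=0$.
\item[(b)] $HW(F,F)$ is a deformation of $H_*(\Omega L;\Q)$. For $n\geq3$ this means that it has an increasing filtration with associated graded algebra $H_*(\Omega L;\Q)$. For $n=2$ it means that it is a twisted group algebra of $\pi_1L$.
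\item[(c)] $HW(F,F)$ contains a free algebra on two generators, and so $X$ is big.
\end{enumerate}
In particular, if $H_*(\Omega L;\Q)$ has exponential multiplicative growth, then $X$ is big as soon as $F$ is a nonzero object.
\end{theorem}

The bound $5$ is optimal (Example \ref{ex:sharp}). The last sentence replaces C\^ot\'e's first hypothesis by the condition $F\neq0$, which is necessary for $HW(F,F)$ to grow at all. The trichotomy also lets us do without the second hypothesis.

\begin{corollary}\label{cor:B}
Let $L$ be a closed connected exact Lagrangian contained in the skeleton of a Weinstein manifold $X$. Suppose that $\mu(L)=\infty$ and that $L^\circ$ lies in the Lagrangian stratum.
\begin{enumerate}
\item[(i)] Either $X$ is big, or Viterbo restriction $HW(F,F)\to H_*(\Omega L;\Q)$ is an isomorphism.
\item[(ii)] Suppose that $L$ is orientable, and that the skeleton contains a closed orientable exact Lagrangian $L'\in\W(X)$, disjoint from $L^\circ$, with $HF(L,L')\neq0$. Then $X$ is big.
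\end{enumerate}
\end{corollary}

We turn to \eqref{q2}. Call a skeleton \emph{nodal} if it is connected and is the image of a Lagrangian immersion of a closed manifold, which is an embedding except for transverse double points, of which there is at least one. Its graph $\Gamma$ has a vertex $v$ for each component $L_v$ of the domain and an edge for each double point. Loops and multiple edges are allowed. Put $\mu_v=\mu(L_v)$ and, with $1/\infty=0$,
\[
q(x)=\sum_{v}\frac{x_v^2}{\mu_v}-\sum_{\text{edges }vw}x_vx_w .
\]

\begin{theorem}\label{thm:C}
A Weinstein manifold with nodal skeleton is big if and only if $q$ takes a negative value.

Moreover, let $n\geq3$. Then the multiplicative growth of every object is at most quadratic if $q$ is positive semidefinite, and at most linear if $q$ is positive definite.
\end{theorem}

The semidefinite cases are listed in Example \ref{ex:list}. For one component with $m$ double points we have $q(x)=(1/\mu-m)x^2$, so Theorem \ref{thm:C} answers \eqref{q3}.

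\begin{corollary}
Suppose that the skeleton of $X$ is an immersed closed connected manifold $L$ with $m\geq1$ transverse double points. Then $X$ is big unless $m=1$ and $L$ is a simply connected rational homology sphere. In particular, if $X$ is an affine surface, then $L=S^2$ and $m=1$.
\end{corollary}

\subsection{Context}
Theorem \ref{thm:A} comes from cutting $X$ along the boundary sphere of $L^\circ$. If $\mu(L)=\infty$ and $n\geq3$, we show that $HW(F,F)$ is, up to a filtration, the \emph{free product} of $H_*(\Omega L;\Q)$ with an algebra attached to the other side. The inputs are the gluing formula of Ganatra--Pardon--Shende \cite{GPS2} and a theorem of Halperin--Lemaire \cite{HL}, both of which also appear in \cite{C}. The model for this statement is the loop space homology of a connected sum \cite{HL,Th}.

The remaining cases of Theorem \ref{thm:C} degenerate to preprojective algebras with Frobenius algebras at the vertices, of the kind studied in \cite{GLS,Ka}. We compute their homology with a version of the reflection functors of \cite{BGP,GLS}. The idea of using multiplicative growth to study Reeb flows is due to Alves and Meiwes \cite{AM}.

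\section{Main definitions}

\subsection{Multiplicative growth}
All coefficients are rational. An algebra has \emph{exponential multiplicative growth} if, for some finite subset, the dimension of the span of the words of length at most $\ell$ grows exponentially in $\ell$. Its multiplicative growth is \emph{at most linear} (or \emph{quadratic}) if this dimension is $O(\ell)$ (or $O(\ell^2)$) for every finite subset. The growth of an object is that of its cohomological endomorphism algebra.

Let $R_0\subset R_1\subset\cdots$ be a filtered algebra. Linearly independent words in homogeneous elements of $\op{gr}R$ lift to linearly independent words in $R$. So exponential growth, and free subalgebras on homogeneous generators, pass from $\op{gr}R$ to $R$.

We write $R*S$ for the free product of unital algebras, and $R\langle h\rangle=R*\Q[h]$. If $R,S\neq0$ and $\bar R,\bar S$ are complements of the scalars, then $R*S$ is the direct sum of the alternating tensor products of $\bar R$ and $\bar S$. This has two consequences.
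\begin{itemize}
\item If $1,a,b\in R$ and $1,p\in S$ are linearly independent, then $ap$ and $bp$ generate a free algebra.
\item If $R,S$ are dg algebras with nonzero homology, then $H(R*S)=H(R)*H(S)$. Indeed, $\bar R$ and $\bar S$ can be chosen to be subcomplexes.
\end{itemize}

\subsection{Wrapped Fukaya categories}
As in \cite{C}, the category $\W(X)$ is $\Z/2$-graded and depends on orientation and grading data. A cotangent bundle $T^*U$ has \emph{standard} data. For these, a fiber generates and has endomorphism algebra $C_*(\Omega U)$, compatibly with codimension zero inclusions \cite[Cor.\ 6.1]{GPS3}.

Suppose that $L^\circ$ embeds in the open Lagrangian stratum of the skeleton of a Weinstein manifold $X$. After a deformation fixing the skeleton, the embedding extends to an inclusion of Liouville sectors $T^*L^\circ\subset X$ \cite[Prop.\ 2.8 and proof of Prop.\ 4.1]{C}. The disk $F$ of Theorem \ref{thm:A} is a cotangent fiber. It meets the skeleton in one point.

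\emph{We always use data on $X$ which are standard on $T^*L^\circ$.} In Corollary \ref{cor:B} they are standard along all of $L$, and for a nodal skeleton they are standard along every component. Such data exist, because the required corrections are classes in $H^1(L;\Z/2)$ and $H^2(L;\Z/2)$, which can be pulled back by the collapse map $X\to L^\circ/\partial L^\circ\cong L$.

\begin{theorem}[{\cite[Thm.\ 2.7]{C}, after \cite{AM,CK,Mc2}}]\label{thm:consequences}
A big Liouville manifold $X$ has the following properties.
\begin{enumerate}
\item It is not symplectomorphic to an affine variety.
\item Its boundary is not the link of an isolated complex singularity.
\item Every Reeb flow on its boundary has positive topological entropy.
\item If $X$ is Weinstein, then for every Weinstein open book on $\partial_\infty X$, the inverse wrap-once functor and the inverse monodromy functor have positive categorical entropy.
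\end{enumerate}
\end{theorem}

The proofs of (1) and (4) use only that the filtered wrapped Floer cohomology grows exponentially. They therefore apply unchanged when a finite disjoint union of disks has exponential multiplicative growth.

\subsection{Punctured manifolds}
The algebra $C_*(\Omega S^{n-1})$ is quasi-isomorphic to $\Q[\omega]$ with $|\omega|=n-2$ if $n\geq3$, and to $\Q[\omega^{\pm1}]$ if $n=2$. We also write $\omega$ for the image of this generator in $A=C_*(\Omega L^\circ)$. For $n\geq3$, attaching the top cell gives
\begin{equation}\label{eq:topcell}
C_*(\Omega L)\simeq A\langle h\rangle,\qquad |h|=n-1,\quad dh=\omega .
\end{equation}

\begin{lemma}\label{lem:onto}
If $n\geq3$ and $\mu(L)=\infty$, then $H_*(\Omega L^\circ)\to H_*(\Omega L)$ is surjective, and the target is infinite-dimensional.
\end{lemma}

\begin{proof}
Since $\pi_1L^\circ=\pi_1L$, it suffices to prove surjectivity for the inclusion of universal covers $\widetilde{L^\circ}\subset\widetilde L$.

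If $\pi_1L$ is infinite, then $\widetilde L$ is an open manifold. So it receives a homotopy equivalence from a complex of dimension $n-1$. By general position this map can be pushed off the removed balls. Hence the inclusion has a right homotopy inverse.

If $\pi_1L$ is finite, the removed balls lie in a single ball $B\subset\widetilde L$, and $H^*(\widetilde L)$ needs at least two generators. For such a closed simply connected manifold, $\pi_*(\widetilde L\setminus B)\otimes\Q\to\pi_*(\widetilde L)\otimes\Q$ is onto by Halperin--Lemaire \cite{HL}; see also \cite[Thm.\ 3.3]{FOT}. Passing to enveloping algebras gives surjectivity.

The target contains $\Q[\pi_1L]$ in the first case. In the second it contains $H_*(\Omega\widetilde L)$, which is infinite-dimensional by Serre's theorem.
\end{proof}

\begin{lemma}\label{lem:small}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] If $\mu(L)=1$, then $H_*(\Omega L^\circ)=\Q$.
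\item[(ii)] If $L$ is simply connected and $\mu(L)=2$, then $n$ is even and $H_*(\Omega L^\circ)$ has a basis $\{\omega^i,z\omega^i\}_{i\geq0}$, where $z$ is odd, $\omega$ is central and $z^2\in\Q\omega$.
\item[(iii)] If $5\leq\mu(L)<\infty$, then $\widetilde L$ is a rational homology sphere and $n$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $L^\circ$ is simply connected and rationally acyclic.

In (ii), $H^*(L^\circ)=\Q[x]/(x^m)$ with $|x|$ even and $n=m|x|$. So $\pi_*(L^\circ)\otimes\Q$ has one generator in degree $|x|$ and one in degree $n-1$. The second dies in $L$, whose rational homotopy lies in degrees $|x|$ and $n+|x|-1$. It is therefore a multiple of the boundary sphere. The claim follows from the Milnor--Moore theorem.

For (iii), suppose that $H^*(\widetilde L)=\Q[x]/(x^{m+1})$ with $|x|$ even and $m\geq1$. A deck transformation sends $x$ to $\pm x$. If it fixes $x$, its Lefschetz number is $m+1\neq0$, so it is the identity. Hence $|\pi_1L|\leq2$ and $\mu(L)\leq4$.
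\end{proof}

\subsection{Nodal skeleta}\label{subsec:nodal}
A Weinstein manifold $X$ with nodal skeleton is exact symplectomorphic to a plumbing $X'$ of the $T^*L_v$ along $\Gamma$. Indeed, the neighborhood theorem identifies neighborhoods of the two skeleta, and the Liouville forms differ by an exact form. Conjugating by the Liouville flows gives a path of exact symplectomorphisms between larger and larger pieces of $X'$ and $X$. The usual back-and-forth use of Hamiltonian isotopy extension, as in \cite[Prop.\ 11.8]{CE}, then identifies $X'$ with $X$.

Each edge of $\Gamma$ gives two oriented edges $e,\bar e$. We write $s(e)$ and $t(e)$ for the source and target of $e$, and $1_v$ for the idempotent at $v$. Paths are composed from left to right.

\begin{theorem}[{\cite{KL}; see also \cite{EkL,EtL}}]\label{thm:model}
Suppose that the $L_v$ are simply connected and that $\Gamma$ has no loops. The cotangent fibers $F_v$ generate $\W(X)$, and the endomorphism algebra of $\bigoplus F_v$ is quasi-isomorphic to the following dg algebra $\B$.

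For $n\geq3$, adjoin freely to $\prod_vC_*(\Omega L_v^\circ)$ a closed arrow $x_e$ for each oriented edge, and a loop $h_v$ at each vertex, with
\[
dh_v=\omega_v+\tau_v,\qquad \tau_v=\sum_{s(e)=v}\epsilon_e\,x_ex_{\bar e},\qquad\epsilon_e=\pm1 .
\]

For $n=2$, take the path algebra on the $x_e$ and $h_v$, invert elements $1\pm x_ex_{\bar e}$, and put $dh_v=\prod_{s(e)=v}(1_v\pm x_ex_{\bar e})^{\pm1}-1_v$.
\end{theorem}

The signs, the parities of the arrows and the order of the product will play no role. For $n=2$, the lowest order term of $dh_v$ is again of the form $\tau_v$.

If all weights are finite, define
\[
M_{vw}=\mu_v\cdot\#\{e: s(e)=v,\ t(e)=w\},\qquad \langle x,y\rangle=\sum_v x_vy_v/\mu_v .
\]
Then $M$ is self-adjoint and $2q(x)=\langle(2-M)x,x\rangle$. Let $\rho$ be the Perron--Frobenius eigenvalue of $M$. The form $q$ is positive definite if and only if $\rho<2$, and positive semidefinite if and only if $\rho\leq2$.

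\section{Operations which create multiplicative growth}

\subsection{Finite covers}
Let $\widetilde X\to X$ be a finite cover, and let $D\subset X$ be a Lagrangian disk with lifts $D_1,\dots,D_m$. Chords and holomorphic disks lift. So $HW(D,D)=\bigoplus_jHW(D_i,D_j)$ for every $i$, compatibly with products. This gives inclusions of algebras
\begin{equation}\label{eq:cover}
HW(D_1,D_1)\ \subset\ HW(D,D)\ \subset\ \textstyle\bigoplus_{i,j}HW(D_i,D_j).
\end{equation}

\begin{lemma}\label{lem:cover}
A nodal skeleton has a finite connected cover such that the graph has no loops, every component is orientable, and every component with finite fundamental group is simply connected. Passing to this cover preserves the presence of an infinite weight. If all weights are finite, it preserves $\rho$.
\end{lemma}

\begin{proof}
The fundamental group of the skeleton is the free product of $\pi_1\Gamma$ and the $\pi_1L_v$. Let $Q_v$ be $\pi_1L_v$ if this group is finite, and the image of the orientation character otherwise. Take the cover given by the kernel of the map to $H_1(\Gamma;\Z/2)\times\prod_vQ_v$.

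Suppose that a component covers $L_v$ with degree $m$. Its weight is $\mu_v/m$, and each oriented edge starting at $v$ has $m$ lifts starting at this component. So the pullback of a positive eigenvector of $M$ is a positive eigenvector with the same eigenvalue.
\end{proof}

\subsection{Gluing along a sphere}

\begin{lemma}\label{lem:glue}
Let a Liouville sector $Z$ be the union of sectors $Z_1,Z_2$ which overlap in a copy of $T^*(S^{n-1}\times[0,1])$ disjoint from $\partial Z$. Let $F$ be a fiber in the overlap, let $P_i$ be a dg model of $CW_{Z_i}(F,F)$, and let $\omega_i\in P_i$ be the image of $\omega$. Then $CW_Z(F,F)$ is the homotopy pushout of $P_1\leftarrow C_*(\Omega S^{n-1})\to P_2$. Explicitly,
\[
CW_Z(F,F)\simeq(P_1*P_2)\langle h\rangle,\qquad dh=\omega_1-\omega_2 .
\]
\end{lemma}

\begin{proof}
Since $T^*S^{n-1}$ is Weinstein, the homotopy pushout formula \cite[Thm.\ 1.28]{GPS2} applies. It says that the homotopy pushout of $\W(Z_1)\leftarrow\W(T^*S^{n-1})\to\W(Z_2)$ embeds fully faithfully in $\W(Z)$.

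The middle category is generated by a fiber, so we may replace it by the algebra $C_*(\Omega S^{n-1})$. For $n=2$ we may further replace $\Q[\omega^{\pm1}]$ by $\Q[\omega]$, because the former is a localization of the latter. The pushout is then obtained by joining the two categories freely at the object $F$ and adding a homotopy $h$ from $\omega_1$ to $\omega_2$. A word from $F$ to $F$ can pass from one category to the other only at $F$. This gives the formula.
\end{proof}

Now suppose that $T^*L^\circ\subset X$ is an inclusion of sectors. Let $Y$ be the complementary sector, enlarged by a collar, and let $P$ be a dg model of $CW_Y(F,F)$. With $A=C_*(\Omega L^\circ)$, the lemma gives
\begin{equation}\label{eq:pushout}
CW_X(F,F)\simeq(A*P)\langle h\rangle,\qquad dh=\omega-\omega_P .
\end{equation}
We know nothing about the pair $(P,\omega_P)$. The next three propositions show that the relation $\omega=\omega_P$ nevertheless causes no collapse.

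\begin{proposition}\label{prop:free}
Suppose that $n\geq3$, $\mu(L)=\infty$ and $H(P)\neq0$. Then $HW_X(F,F)$ has an increasing filtration with
\[
\op{gr}HW_X(F,F)\cong H_*(\Omega L)*H(P).
\]
\end{proposition}

\begin{proof}
Grade $A\langle h\rangle*P$ by giving $A\langle h\rangle$ its homological grading and placing $P$ in degree zero. The differential in \eqref{eq:pushout} is a sum of three derivations. The differential of $P$ preserves the degree. The differential \eqref{eq:topcell} lowers it by one. The derivation $h\mapsto-\omega_P$ lowers it by $n-1\geq2$.

The associated increasing filtration is exhaustive and bounded below. So it gives a convergent multiplicative spectral sequence, with
\[
E^1=A\langle h\rangle*H(P),\qquad E^2=H_*(\Omega L)*H(P).
\]
Classes in $H(P)$ are represented by cycles of $P$. By Lemma \ref{lem:onto}, classes in $H_*(\Omega L)$ are represented by cycles of $A$. Both kinds are cycles for the full differential. Thus $E^2$ is generated by permanent cycles, and $E^2=E^\infty$.
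\end{proof}

\begin{proposition}\label{prop:surface}
Suppose that $n=2$, that $\pi=\pi_1L$ is infinite, and that $H(P)\neq0$. Then $HW_X(F,F)$ is graded by $\pi$, and each graded piece contains a unit coming from $\pi_1L^\circ$. The piece of degree $1\in\pi$ is a free product of copies of $H(P)$ indexed by $\pi$.
\end{proposition}

\begin{proof}
Here $A=\Q[G]$ with $G=\pi_1L^\circ$ free, and $\omega\in G$ is the boundary loop. Let $N$ be the kernel of $G\to\pi$. The relator $\omega$ is not a proper power. By the Cohen--Lyndon theorem \cite{CL}, there is a transversal $T$ of $N$ in $G$ such that the elements $s\omega s^{-1}$, $s\in T$, form a free basis of $N$.

Grade \eqref{eq:pushout} by $\pi$, with $C=P\langle h\rangle$ in trivial degree. The differential respects this grading, and $T$ supplies the units.

The algebra $\Q[G]*C$ is the semidirect product of $G$ with the free product of the conjugates $gCg^{-1}$, $g\in G$. Its piece of trivial degree is obtained by replacing the acting group $G$ by $N$. It is therefore the free product of $\Q[N]$ and the $sCs^{-1}$, $s\in T$. By the choice of $T$, this is the free product over $s\in T$ of the dg algebras
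\[
s\,\big((\Q[\omega^{\pm1}]*P)\langle h\rangle\big)\,s^{-1},\qquad dh=\omega-\omega_P .
\]
Each factor is the homotopy pushout of $\Q[\omega^{\pm1}]\leftarrow\Q[\omega^{\pm1}]\to P$, so it is quasi-isomorphic to $P$.
\end{proof}

\begin{proposition}\label{prop:five}
Suppose that $5\leq\mu(L)<\infty$. If $H(P)=\Q$, then $HW_X(F,F)\cong H_*(\Omega L)$. If $\dim H(P)\geq2$, then $HW_X(F,F)$ contains a free algebra on two generators.
\end{proposition}

\begin{proof}
No surface has such a weight. By Lemma \ref{lem:small}, $n$ is odd and $\widetilde L$ is a rational homology sphere. In particular $\omega_P$ is odd. If $H(P)=\Q$, then $[\omega_P]=0$, and \eqref{eq:pushout} reduces to \eqref{eq:topcell}.

Let $\dim H(P)\geq2$ and $\mu=\mu(L)$. Pull back $\widetilde L\to L$ by the collapse map. The resulting cover $\widetilde X$ consists of the cotangent bundle of $\widetilde L$ with $\mu$ holes, and a copy of $Y$ glued in at each hole.

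Cut $\widetilde L$ along the boundary of a ball which contains exactly two holes. Each side is rationally the wedge of the boundary spheres of its holes, and the cutting sphere is their signed sum. By repeated use of Lemma \ref{lem:glue}, $CW_{\widetilde X}(F,F)$ is the homotopy pushout of
\[
P'=P*P\ \longleftarrow\ \Q[t]\ \longrightarrow\ P''=P*\cdots*P\quad(\mu-2\geq3\text{ factors}).
\]
On each side, $t$ maps to the signed sum of the copies $\omega_i$ of $\omega_P$. The algebra $H(P'')$ contains a free algebra on two generators. By \eqref{eq:cover}, it suffices to show that $H(P'')$ injects into the homology of the pushout. This is clear if $[\omega_P]=0$, since the pushout is then $(P'*P'')\langle h\rangle$ with $dh=0$.

Otherwise $[\omega_P]$ is not a scalar. We claim that $H(P')$ and $H(P'')$ are free left $\Q[t]$-modules. Filter either algebra by the length of alternating words. Let $u=\sum_ju_j$ be an element of positive length in the associated graded, where $u_j$ begins in the $j$th factor. Then
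\[
tu=\sum_i\sum_{j\neq i}\pm\,\omega_iu_j ,
\]
and the terms lie in different direct summands. There are at least two factors, so $tu=0$ forces $u=0$. Also $t\cdot1\neq0$. The associated graded is thus a nonnegatively graded torsion-free $\Q[t]$-module. It is therefore free, and a homogeneous basis lifts. This proves the claim.

Let $N'$ and $N''$ be direct sums of $\kappa$ copies of $P'\oplus P'[1]$ and of $P''\oplus P''[1]$, for a large infinite cardinal $\kappa$. By the claim they are quasi-isomorphic as dg $\Q[t]$-modules. They therefore glue to a module over the homotopy pushout. The algebra $H(P'')$ acts faithfully on the homology of this module, which proves injectivity.
\end{proof}

\subsection{Imposing preprojective relations}\label{subsec:preproj}
This subsection is algebraic. Let $\Gamma$ be a finite connected graph without loops, with weights $\mu_v\in\{1,2\}$ and signs $\epsilon_e$. Define $M$, $\rho$ and $\tau_v$ as in Section \ref{subsec:nodal}.

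Put $R_v=\Q$ if $\mu_v=1$, and $R_v=\Q[z_v]/(z_v^2)$ with $z_v$ odd if $\mu_v=2$. Let $R=\prod_vR_v$, and consider the $R$-bimodules
\[
V=\bigoplus_eR_{s(e)}\otimes x_e\otimes R_{t(e)},\qquad \Theta=\bigoplus_vR_v\theta_v\quad(z_v\theta_v=\theta_vz_v).
\]
Let $\G$ be the tensor algebra $T_R(V\oplus\Theta)$ with the differential
\[
d\theta_v=\tau_v\quad(\mu_v=1),\qquad d\theta_v=\tau_vz_v-z_v\tau_v\quad(\mu_v=2).
\]
It is graded by \emph{length}, where $z_v,x_e,\theta_v$ have lengths $0,1,2$. The differential preserves length, and lowers the number of letters $\theta_v$ by one. Let $\Pi=T_R(V)/(d\theta_v)$ be the part of $H(\G)$ of $\theta$-degree zero.

\begin{proposition}\label{prop:preproj}
Fix a vertex $u$, and let $Y_m$ be the part of $1_uH(\G)$ of length $m$.
\begin{enumerate}
\item[(i)] If $\rho<2$, then $\dim Y_m$ is bounded and $\Pi$ is finite-dimensional.
\item[(ii)] If $\rho\geq2$, then $H(\G)=\Pi$. Moreover, $\dim Y_m$ is comparable to $m+1$ if $\rho=2$, and grows exponentially if $\rho>2$.
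\end{enumerate}
\end{proposition}

\begin{proof}
We may extend scalars to $\C$.

\emph{Step 1: pairs.} A \emph{pair} $(U,W,\phi)$ consists of finitely generated free right $R_v$-modules $U_v,W_v$ for each $v$, and a $\C$-linear map $\phi_e\colon U_{s(e)}\to W_{t(e)}$ for each $e$. Morphisms of pairs are $R$-linear maps commuting with the $\phi_e$. Call the pair \emph{generic} if the orbit of $\phi$ under $\op{Aut}_RU\times\op{Aut}_RW$ is Zariski open in the vector space of all $\phi$.

We have $(W\otimes_RV)_v=\bigoplus_{s(e)=v}W_{t(e)}\otimes R_v$. Define $\Phi\colon U\to W\otimes_RV$ by
\[
\Phi_v(y)=\begin{cases}\big(\epsilon_e\,\phi_e(y)\otimes1\big)_e&\text{if }\mu_v=1,\\[2pt]
\big(\epsilon_e\,(\phi_e(y)\otimes z_v-\phi_e(yz_v)\otimes1)\big)_e&\text{if }\mu_v=2.\end{cases}
\]
Then $\Phi(yz_v)=-\Phi(y)z_v$. The assignment $\phi\mapsto\Phi$ is a linear bijection onto the space of all maps which are semilinear in this sense. So for a generic pair, each $\Phi_v$ has maximal rank modulo $z_v$. It is therefore split injective or split surjective.

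\emph{Step 2: reflection.} Let $(U,W,\phi)$ be generic and indecomposable.

Suppose that some $\Phi_v$ is not injective. Its kernel is a nonzero free summand of $U_v$ on which all $\phi_e$ vanish. So $(\ker\Phi_v,0)$ is a summand of the pair, and indecomposability gives $(U,W)=(R_v,0)$.

Suppose that $\Phi$ is injective. Then $U'=\op{coker}\Phi$ is free at each vertex. A pair structure on $(W,U')$ is the same thing as an $R$-linear map $W\otimes_RV\to U'$, and we take the quotient map. We claim that this pair is again generic and indecomposable.

The endomorphism algebras of both pairs consist of those endomorphisms of $W$ which preserve $\op{im}\Phi\subset W\otimes_RV$. This gives indecomposability. Let $\op{Gr}$ be the variety of direct summands of $W\otimes_RV$ isomorphic to $U$. Taking images maps the injective semilinear maps onto $\op{Gr}$. So the $\op{Aut}_RW$-orbit of $\op{im}\Phi$ is dense in $\op{Gr}$, hence open. The surjections $W\otimes_RV\to U'$ form an open set. Taking kernels maps this set to $\op{Gr}$, and the fibers are the $\op{Aut}_RU'$-orbits. The orbit of the new pair is the preimage of an open set, so it is open.

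\emph{Step 3: the recursion.} Let $\G_m$ be the part of $\G$ of length $m$. Sorting words by their last letter gives
\[
1_u\G_{m+1}=(1_u\G_m\otimes_RV)\oplus(1_u\G_{m-1}\otimes_R\Theta)\qquad(m\geq0).
\]
This is the mapping cone of right multiplication by $\sum_vd\theta_v$. Since $V$ is projective as a left $R$-module, we get an exact sequence
\[
0\to\op{coker}\Phi\to Y_{m+1}\to\ker\Phi\to0 .
\]
Here $\Phi\colon Y_{m-1}\to Y_m\otimes_RV$ is given by the formula of Step 1, with $\phi_e(y)=yx_e$. The second map in the sequence lowers the $\theta$-degree by one.

We start from $(Y_{-1},Y_0)=(0,R_u)$. By Step 2 and induction, every $(Y_{m-1},Y_m)$ is a generic indecomposable pair. Write $y_m=(\dim Y_m1_v)_v$. At each stage there are two possibilities.
\begin{itemize}
\item The map $\Phi$ is injective. Then $y_{m+1}=My_m-y_{m-1}$, and the $\theta$-degree is unchanged.
\item We have $(Y_{m-1},Y_m)=(R_v,0)$ for some $v$. Then the process \emph{restarts} from $(Y_m,Y_{m+1})=(0,R_v)$, in the next $\theta$-degree.
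\end{itemize}

Let $p$ be a positive eigenvector of $M$ and put $\beta_m=\langle y_m,p\rangle$. This number is comparable to $\dim Y_m$. We have $\beta_{-1}=0<\beta_0$, and $\beta_{m+1}=\rho\beta_m-\beta_{m-1}$ until the first restart.

If $\rho\geq2$, the sequence increases, so there is no restart. It equals $(m+1)\beta_0$ if $\rho=2$, and grows exponentially if $\rho>2$.

If $\rho=2\cos\alpha<2$, the solution is $\beta_0\sin((m+1)\alpha)/\sin\alpha$. This is bounded and eventually takes a negative value, so a restart must occur. The same holds after every restart. Hence $\dim Y_m$ is bounded, and only finitely many nonzero $Y_m$ have $\theta$-degree zero.
\end{proof}

By a \emph{monomial} we mean a composable word in the $x_e$ and $z_v$.

\begin{lemma}\label{lem:corner}
If every component of $\Gamma\setminus\{u\}$ has $\rho<2$, then $1_u\Pi1_u$ is generated by finitely many monomials, and $1_u\Pi$ is a finitely generated module over it.

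If $\rho(\Gamma)>2$, then for some vertex $u$, finitely many monomials in $1_u\Pi1_u$ generate an algebra of exponential growth.
\end{lemma}

\begin{proof}
The quotient $\Pi/\Pi1_u\Pi$ is the product of the algebras $\Pi$ of the components of $\Gamma\setminus\{u\}$. By Proposition \ref{prop:preproj}(i), it vanishes in some length $m_0\geq1$. So every monomial of length $m_0$ is a combination of monomials of that length which pass through $u$.

Take a monomial of length greater than $m_0+1$ which starts at $u$, and apply this to the subword following its first arrow. The monomial becomes a combination of products $ab$, where $a\in1_u\Pi1_u$ has length between $1$ and $m_0+1$. The first statement follows by induction on length.

For the second, killing arrows and vertices maps $\Pi$ onto the corresponding algebra of any subgraph. So we may assume that all proper connected subgraphs have $\rho\leq2$. If $\Gamma$ has a single edge, let $u$ be either vertex; the complement is a point and has $\rho=0$. Otherwise let $u$ have valence at least two. A component of $\Gamma\setminus\{u\}$, together with one edge joining it to $u$, is a proper connected subgraph. By strict monotonicity of the Perron--Frobenius eigenvalue, the component itself has $\rho<2$. Now combine the first statement with Proposition \ref{prop:preproj}(ii).
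\end{proof}

\section{Applications}

\subsection{Punctured manifolds in a skeleton}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Use \eqref{eq:pushout}. If $H(P)=0$, the unit is exact and (a) holds. If $H(P)=\Q$, then (b) holds by Proposition \ref{prop:free}, \ref{prop:surface} or \ref{prop:five}. If $\dim H(P)\geq2$, the same propositions give (c). In the case of Proposition \ref{prop:free}, this uses that $\dim H_*(\Omega L)\geq3$.

If $H_*(\Omega L)$ has exponential multiplicative growth, then $\mu(L)=\infty$, because for finite weight the Betti numbers of $\Omega L$ are bounded. An algebra as in (b) then has exponential growth too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Consider Viterbo restriction \cite{AS,GPS2} to a Weinstein neighborhood of $L$. It sends $F$ to a cotangent fiber and $L$ to the zero section, and it is an isomorphism on $HF(F,L)$ and $HF(L,L)$. The composite
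\[
H_*(\Omega L^\circ)\to HW(F,F)\to H_*(\Omega L)
\]
is the map induced by inclusion \cite[Prop.\ 3.5 and proof of Prop.\ 4.1]{C}.

(i) We have $HW(F,F)\neq0$, since it maps unitally to $H_*(\Omega L)$. Suppose that $X$ is not big. Then $H(P)=\Q$. By Propositions \ref{prop:free} and \ref{prop:surface}, $HW(F,F)$ has a basis which comes from elements of $H_*(\Omega L^\circ)$ lifting a basis of $H_*(\Omega L)$. So restriction is an isomorphism.

(ii) Suppose that restriction is an isomorphism on $HW(F,F)$. The fiber generates $\W(T^*L)$, so the map
\[
HF(L,L)\to\op{Ext}_{CW(F,F)}\big(CF(F,L),CF(F,L)\big)
\]
is an isomorphism in $T^*L$, and therefore also in $X$. By Poincar\'e duality in Floer cohomology, some nonzero element of $HF(L,L)$ factors through $L'$. But $F\cap L'=\emptyset$, so $CF(F,L')=0$ and this element maps to zero. This is a contradiction, so $X$ is big by (i).
\end{proof}

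\subsection{Plumbings and immersions}
We now prove Theorem \ref{thm:C}. Replace $X$ by the cover of Lemma \ref{lem:cover}. By \eqref{eq:cover}, it suffices to find a disk of exponential growth when $q$ takes a negative value, and otherwise to bound the growth of the preimages of objects.

Suppose first that some $\mu_v=\infty$. There is an edge from $v$ to a vertex $w\neq v$, so $q$ takes negative values. The double points on $L_v$ lie in one ball. The Liouville form vanishes on $L_v$ and $L_w$, so there are no nonconstant holomorphic strips between them, and $HF(L_v,L_w)\neq0$. Thus $X$ is big by Corollary \ref{cor:B}(ii).

From now on all weights are finite. Then all components are simply connected, and $\mu_v\in\{1,2\}$. Let $\B$ be the algebra of Theorem \ref{thm:model}, and let $\G$ and $\Pi$ be as in Section \ref{subsec:preproj}.

For $n\geq3$, the algebra $\B$ has an auxiliary grading by \emph{size}. On $C_*(\Omega L_v^\circ)$ the size is the homological degree, $x_e$ has size $(n-2)/2$, and $h_v$ has size $n-1$. The differential lowers size by one. We identify $z_v$ with the class $z$ of Lemma \ref{lem:small}(ii).

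\begin{lemma}\label{lem:compare}
\leavevmode
\begin{enumerate}
\item[(i)] If $\rho\geq2$, then monomials which are linearly independent in $\Pi$ are linearly independent in $H(\B)$.
\item[(ii)] Let $n\geq3$, and let $b(r)$ be the dimension of the part of $H(\B)$ of size at most $r$. Then $b(r)=O(r)$ if $\rho<2$, and $b(r)=O(r^2)$ if $\rho=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\geq3$. Filter $\B$ increasingly by the number of letters $h_v$. The first page of the spectral sequence is the dg algebra $\B_1$ obtained by replacing each $C_*(\Omega L_v^\circ)$ by its homology.

Filter $\B_1$ decreasingly by length, where $z_v$ has length $0$, $x_e$ has length $1$, and $\omega_v,h_v$ have length $2$. An element of length $m$ has size at least $m/2$, so this filtration is finite in each size. By Lemma \ref{lem:small}, the associated graded algebra is
\[
\B_0=T_R\Big(V\oplus\bigoplus_vR_v\otimes h_v\otimes R_v\oplus\bigoplus_{\mu_v=2}R_v\omega_v\Big),\qquad dh_v=\omega_v+\tau_v .
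\]
Here $\omega_v$ commutes with $z_v$ if $\mu_v=2$, and is zero if $\mu_v=1$.

Define a dg map $\G\to\B_0$ by $\theta_v\mapsto h_v$ if $\mu_v=1$, and $\theta_v\mapsto z_vh_v+h_vz_v$ if $\mu_v=2$. This is a quasi-isomorphism. To see this, filter in each length by the number of arrows, which removes the terms $\tau_v$. For $\mu_v=2$ the sequence
\[
0\to R_v\theta_v\to R_v\otimes h_v\otimes R_v\xrightarrow{\ d\ }R_v\omega_v\to0
\]
is then exact. All bimodules involved are projective on each side, so the K\"unneth formula applies.

Both spectral sequences respect size. Hence $b(r)$ is at most the dimension of the part of $H(\G)$ of length at most $2r$, and (ii) follows from Proposition \ref{prop:preproj}.

If $\rho\geq2$, then $H(\B_0)=\Pi$ lies in $h$-degree zero. All remaining differentials in the two spectral sequences lower the $h$-degree, so they vanish. Thus $H(\B)=H(\B_1)$ has associated graded algebra $\Pi$. Looking at the terms of lowest length in a linear relation gives (i).

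For $n=2$, filter $\B$ itself decreasingly by length, expanding the inverses as geometric series. The associated graded algebra is $\G$. If $\rho\geq2$, the spectral sequence of the quotient of $\B$ by the elements of length greater than $m$ degenerates for the same reason. So independent monomials of length at most $m$ stay independent in the homology of this quotient, and hence in $H(\B)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:C}]
\emph{The case $\rho>2$.} By Lemmas \ref{lem:corner} and \ref{lem:compare}(i), $HW(F_u,F_u)=1_uH(\B)1_u$ has exponential multiplicative growth for some $u$. So $X$ is big.

\emph{The case $\rho\leq2$ and $n\geq3$.} Every object is a summand of a twisted complex $T$ over $\B$. Say that $T$ has $m$ terms and a strictly upper triangular differential. Fix finitely many closed endomorphisms of $T$. Choose $c$ bounding the sizes of their matrix entries and those of the differential.

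Let $\B^r\subset\B$ consist of all elements of size at most $r$, together with a complement to the cycles in each size in $(r,r+1]$. This is a subcomplex whose homology has dimension $b(r)$. The matrices whose $(i,j)$ entry lies in $\B^{r+(c+1)(m+j-i)}$ form a subcomplex $C_r\subset\op{End}(T)$. Filtering by $j-i$ gives
\[
\dim H(C_r)\leq m^2\,b\big(r+2m(c+1)\big).
\]
All words of length at most $\ell$ in the chosen endomorphisms are cycles of $C_{c\ell}$. The linear and quadratic bounds now follow from Lemma \ref{lem:compare}(ii). They descend from the cover, because pulling back twisted complexes along a finite cover is faithful on cohomology.

\emph{The case $\rho\leq2$ and $n=2$.} All components are spheres, so $\Gamma$ is a cycle or a tree. We show that no finite union of disks has exponential growth.

A cyclic plumbing of $2$-spheres is determined by its length and one sign. After a further double cover, it is the affine surface $\{xy=z^{m}-1\}\subset\C^2\times\C^*$ with $m$ even. We conclude by Theorem \ref{thm:consequences}(1).

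Let $\Gamma$ be a tree. Let $\Sigma$ be the plumbing of annuli along $\Gamma$, with core circles $c_v$. A two-coloring of $\Gamma$ divides the cores into two multicurves. Let $T_1,T_2$ be the corresponding products of Dehn twists. Consider the Lefschetz fibration with fiber $\Sigma$ whose vanishing cycles are the cores, ordered by color, with the whole list taken twice. Place the two critical values belonging to $c_v$ at opposite points of the unit circle. The two thimbles form a Lagrangian sphere. These spheres meet transversally at the points $c_v\cap c_w$ of the central fiber, and their union is the skeleton. So the total space is $X$, and $\partial_\infty X$ has an open book with page $\Sigma$ and monodromy $(T_1T_2)^2$.

By Thurston's construction \cite[\S6]{T}, $T_1T_2$ is affine for a flat structure on $\Sigma$, and its derivative has trace $2-\rho^2\in[-2,2]$. Hence a power of the monodromy is a product of powers of Dehn twists along disjoint curves. The iterates of an arc therefore meet a fixed full arc system in linearly many points. So they are twisted complexes of linearly growing length in a fixed set of generating arcs \cite{HKK}. The inverse monodromy thus has zero categorical entropy, and we conclude by Theorem \ref{thm:consequences}(4).
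\end{proof}

\subsection{Examples and limits}

\begin{example}\label{ex:list}
The nodal skeleta which are not big are those with one of the following weighted graphs:
\begin{itemize}
\item a Dynkin or extended Dynkin diagram of type $ADE$ with all weights $1$, including a single vertex with one loop;
\item a path with weights $(2,1,\dots,1)$, $(2,1,\dots,1,2)$, $(2,2)$, $(1,2,1)$, $(3,1)$, $(3,1,1)$ or $(4,1)$;
\item a path $(2,1,\dots,1)$ with two further leaves of weight $1$ attached to its last vertex.
\end{itemize}
This follows in the usual way from the monotonicity of $\rho$. For instance, a chain $S^4,\mathbb{CP}^2,S^4$ is not big, but it becomes big when one more sphere is added anywhere. The plumbing of $T^*L$ and $T^*S^n$ at one point is big exactly when $\mu(L)\geq5$. This includes the cases where $L$ is a torus, a product of spheres or the Poincar\'e sphere, although these manifolds and $S^n$ all have geodesic flows of zero entropy.
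\end{example}

\begin{example}\label{ex:sharp}
Theorem \ref{thm:A} fails for weight $4$. Let $L$ be a three-dimensional lens space with fundamental group $\Z/4$, and plumb $T^*L$ with $T^*S^3$ at one point. The graph of the universal cover is $\widetilde D_4$, so $\rho=2$. By Proposition \ref{prop:preproj}, Lemmas \ref{lem:corner} and \ref{lem:compare}, and Theorem \ref{thm:C}, the multiplicative growth of $HW(F,F)$ is exactly quadratic. This excludes (a) and (c). It also excludes (b), since $\Omega L$ has bounded Betti numbers.
\end{example}

\begin{remark}
Theorem \ref{thm:C} classifies bigness in the sense of \cite{C}, that is, over $\Q$. When $q$ takes a negative value, all four conclusions of Theorem \ref{thm:consequences} hold. When $q$ is positive semidefinite, we do not claim that $X$ is affine or that its boundary has a Reeb flow of zero entropy. The weight does not see torsion in the homology of the universal covers of the components, and such torsion may produce growth over a finite field.
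\end{remark}

\begin{thebibliography}{GPS3}

\bibitem[AS]{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. 14 (2010).

\bibitem[AM]{AM} M.~R.~R.~Alves and M.~Meiwes, \emph{Dynamically exotic contact spheres in dimensions $\geq7$}, Comment. Math. Helv. 94 (2019); arXiv:1706.06330.

\bibitem[BGP]{BGP} I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).

\bibitem[BBK]{BBK} S.~Brenner, M.~C.~R.~Butler and A.~D.~King, \emph{Periodic algebras which are almost Koszul}, Algebr. Represent. Theory 5 (2002).

\bibitem[CE]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc., 2012.

\bibitem[CL]{CL} D.~E.~Cohen and R.~C.~Lyndon, \emph{Free bases for normal subgroups of free groups}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem[C]{C} L.~C\^ot\'e, \emph{Some constructions of Weinstein manifolds with chaotic Reeb dynamics}, arXiv:2011.05120.

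\bibitem[CK]{CK} L.~C\^ot\'e and Y.~B.~Kartal, \emph{Categorical filtrations via localization and invariants of symplectic manifolds}, arXiv:2108.05938.

\bibitem[EkL]{EkL} T.~Ekholm and Y.~Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. 27 (2023).

\bibitem[EtL]{EtL} T.~Etg\"u and Y.~Lekili, \emph{Fukaya categories of plumbings and multiplicative preprojective algebras}, Quantum Topol. 10 (2019).

\bibitem[EE]{EE} P.~Etingof and C.-H.~Eu, \emph{Koszulity and the Hilbert series of preprojective algebras}, Math. Res. Lett. 14 (2007).

\bibitem[FOT]{FOT} Y.~F\'elix, J.~Oprea and D.~Tanr\'e, \emph{Algebraic models in geometry}, Oxford Univ. Press, 2008.

\bibitem[GPS2]{GPS2} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. 37 (2024).

\bibitem[GPS3]{GPS3} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).

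\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Quivers with relations for symmetrizable Cartan matrices I: Foundations}, Invent. Math. 209 (2017).

\bibitem[HKK]{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem[HL]{HL} S.~Halperin and J.-M.~Lemaire, \emph{Suites inertes dans les alg\`ebres de Lie gradu\'ees}, Math. Scand. 61 (1987).

\bibitem[Ka]{Ka} D.~Kaplan, \emph{Frobenius degenerations of preprojective algebras}, J. Noncommut. Geom. 14 (2020).

\bibitem[KL]{KL} D.~Karabas and S.~Lee, \emph{The wrapped Fukaya category of plumbings}, arXiv:2405.10783.

\bibitem[MS]{MS} L.~Macarini and F.~Schlenk, \emph{Positive topological entropy of Reeb flows on spherizations}, Math. Proc. Cambridge Philos. Soc. 151 (2011); arXiv:1008.4566.

\bibitem[Mc1]{Mc1} M.~McLean, \emph{The growth rate of symplectic homology and affine varieties}, Geom. Funct. Anal. 22 (2012).

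\bibitem[Mc2]{Mc2} M.~McLean, \emph{Affine varieties, singularities and the growth rate of wrapped Floer cohomology}, J. Topol. Anal. 10 (2018).

\bibitem[Th]{Th} S.~Theriault, \emph{Top cell attachment for a Poincar\'e duality complex}, arXiv:2402.13775.

\bibitem[T]{T} W.~P.~Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. 19 (1988).

\end{thebibliography}

\end{document}
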